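\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ot}{\tilde{O}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kernel}{\textsc{Kernel}}
\newcommand{\Regions}{\textsc{Regions}}
\newcommand{\Filter}{\textsc{Filter}}

\title{Vertex Connectivity in Poly-logarithmic Max-flows, Online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Nanongkai, Panigrahi, Saranurak and Yingchareonthawornchai (STOC 2021) reduced the vertex connectivity of an $m$-edge undirected graph to maxflow instances of total size $\ot(m)$. We strengthen their theorem in two ways.

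First, the graph need not be known in advance. Given $k$, we receive the edges one at a time and report after each of them whether the graph is $k$-connected. The whole sequence is handled by static and incremental maxflow instances of total size $\ot(m)$, and hence in $m^{1+o(1)}$ total time for every $k$. It follows that under edge insertions the connectivity $\kappa$ can be maintained within a factor $1+\eps$ in $m^{1+o(1)}/\eps$ total time, and exactly in $(m+n\kappa^2)n^{o(1)}$ total time. For directed graphs, the online test takes $n^{2+o(1)}$ total time.

Second, for a static graph, we lower the total size of the maxflow instances to $O(m\log^3 n)$. All our algorithms are Monte Carlo.
\end{abstract}

\section{Introduction}

The \emph{vertex connectivity} $\kappa$ of an undirected graph is the least number of vertices that must be deleted to disconnect it; the complete graph on $n$ vertices has $\kappa=n-1$. The graph is \emph{$k$-connected} if $\kappa\ge k$. We write $n$ for the number of vertices and $m\ge n$ for an upper bound on the number of edges. One maxflow call finds the smallest set separating a given pair of vertices, so the difficulty lies in not knowing which pair to separate.

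Linial, Lov\'asz and Wigderson~\cite{LLW88} approached the problem by matrix multiplication, and Henzinger, Rao and Gabow~\cite{HRG00} solved it in $\ot(mn)$ time.\footnote{$\ot(\cdot)$ hides factors polylogarithmic in $n$. ``Whp'' means with probability $1-n^{-c}$ for any desired constant $c$.} For small $\kappa$, local search gives $\ot(m+n\kappa^3)$ time~\cite{FNYSY20}. Li, Nanongkai, Panigrahi, Saranurak and Yingchareonthawornchai (LNPSY)~\cite{LNPSY21} then gave a Monte Carlo reduction to unit-capacity maxflow instances of total size $\ot(m)$. With the flow algorithm of Chen \emph{et al.}~\cite{CKLPPS22}, it runs in $m^{1+o(1)}$ time. Later work has produced a deterministic $m^{1+o(1)}\kappa$-time algorithm~\cite{JNSY25}, parallel and distributed reductions~\cite{BJMY25}, and faster algorithms for directed and weighted graphs~\cite{CMT26}. All of these algorithms need the whole graph at the outset.

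For a \emph{single} pair of vertices, that requirement is unnecessary. Chen, Kyng, Liu, Meierhans and Probst Gutenberg~\cite{CKLMP24} detect, in $m^{1+o(1)}$ total time, the first edge insertion after which the flow between the pair reaches a given value. Global vertex connectivity under insertions has also been studied. Eppstein \emph{et al.}~\cite{EGIN97} treat small connectivity, and Henzinger~\cite{Hen97} maintains a constant-factor approximation. Recently Adena, Henzinger, Kern and Rutschmann~\cite{AHKR26} gave a randomized algorithm that maintains the exact value and a minimum cut. To our knowledge, no earlier algorithm for the global problem matches the single-pair bound for all $k$.

\subsection{Our Results}

A \emph{static call} computes a maximum flow in a unit-capacity network. An \emph{incremental call} receives a unit-capacity network arc by arc, and must report the first moment at which the maximum flow reaches a given value. The \emph{size} of a call is its number of vertices and arcs.

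\begin{theorem}[Main]\label{thm:main}
There is a Monte Carlo algorithm that is given $k$ and an undirected graph undergoing edge insertions, and reports, initially and after each insertion, whether the graph is $k$-connected. All its answers are correct whp, even against an adaptive adversary. If the graph ends with at most $m$ edges, the algorithm makes static calls of total size $\ot(m)$ and incremental calls of total size $O(m\log n)$, and it spends $\ot(m)$ further time.
\end{theorem}

The total time is therefore $m^{1+o(1)}$, for every $k$. If all edges are present at the start, no incremental call is needed, and a binary search on $k$ recovers the theorem of LNPSY. By raising the threshold as the graph grows, we can also follow the value of the connectivity.

\begin{theorem}\label{thm:value}
Let an undirected graph undergo edge insertions, and let $\kappa$ be its final vertex connectivity. Whp, against an adaptive adversary, its vertex connectivity can be maintained
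\begin{enumerate}[label=(\alph*),noitemsep]
\item within a factor $1+\eps$, for $0<\eps\le1$, in total time $\bigl(m+n(\kappa+1)/\eps\bigr)n^{o(1)}\le m^{1+o(1)}/\eps$;
\item exactly, with static calls of total size $\ot(n(\kappa+1)^2)$, no incremental calls, and $\ot(m+n(\kappa+1)^2)$ further time.
\end{enumerate}
\end{theorem}

For $\kappa=\Theta(n)$, part (b) takes $n^{3+o(1)}$ time, and this is conditionally optimal. Indeed, take a bipartite graph, add one new vertex to each side, and turn both sides into cliques. The vertex connectivity of the result is the size of a minimum vertex cover of the bipartite graph, which is its matching number. Under the OMv conjecture, the matching number cannot be maintained under insertions in $n^{3-\Omega(1)}$ total time~\cite{Dah16}. In particular, under that conjecture, Theorem~\ref{thm:main} cannot be obtained from any algorithm that maintains the exact value.

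Our subroutines also make the static reduction cheaper. The bound in~\cite[Lemma~4.1]{LNPSY21} is $O(m\log^5n)$ for each of the $O(\log n)$ thresholds in a binary search.

\begin{theorem}\label{thm:static}
A minimum vertex cut of an undirected graph can be found whp with static calls of total size $O(m\log^3n)$ and $\ot(m)$ further time.
\end{theorem}

Finally, a simplified form of the argument applies to directed graphs. We give it in the Appendix.

\begin{theorem}\label{thm:directed}
For directed graphs, the task of Theorem~\ref{thm:main} can be solved whp in $n^{2+o(1)}$ total time.
\end{theorem}

These results leave several stronger statements unproved. We do not answer the question of LNPSY whether their reduction can be made deterministic or Las Vegas. We do not handle deletions, and our directed bound is almost linear only for dense graphs.

\subsection{Technical Overview}

Call a pair of vertices \emph{separable} if fewer than $k$ other vertices separate it. As long as we know one separable pair, the answer is ``no'', and one incremental call tells us when that pair stops being separable. We must then find another pair. If we simply ask a static algorithm for one, it may keep returning pairs that last for a single insertion.

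\paragraph{Waiting on a random pair (Section~\ref{sec:online}).}
Consider the last moment at which the graph is not $k$-connected, and a cut $(L,S,R)$ with $|S|<k$ at that moment. It is a cut at all earlier moments too. We first draw $O(n\log n)$ random pairs, one of which lies in $L\times R$. In each round we \emph{filter} the list so that only separable pairs remain, choose a uniformly random survivor, and wait until it stops being separable. By then, in expectation, at least half of the list has stopped being separable too. So there are $O(\log n)$ rounds. This halving argument is standard in randomized optimization; see, e.g., \cite{Chan99}.

\paragraph{The filter.}
The work lies in filtering $\ot(n)$ prescribed pairs at the cost of polylogarithmically many flows. We do not decide separability for each of them. The filter may discard separable pairs, provided that it keeps the one in $L\times R$. It has to keep this same pair in every round, although the degrees change and the cut may be far from minimum at the time.

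For each pair $(x,r)$ we compute a set of vertices around $x$, called a \emph{window}, and find the best cut inside the window by one bipartite matching. Suppose that $|L|\approx\ell$, and call a vertex \emph{low} if its degree is at most $k+2\ell$. If $S$ has $\Omega(\ell)$ low vertices, then only $O(k)$ vertices have nearly the same neighborhood as $x$, and they give a window (Section~\ref{sec:kernel}). Otherwise $L\cup S$ has $O(\ell)$ low vertices, and isolating cuts give a window (Section~\ref{sec:isolating}).

\paragraph{Relation to earlier work.}
The case distinction by low-degree vertices, the sketch-based search, and the use of isolating cuts~\cite{LP20,AKT21} for vertex cuts all come from LNPSY~\cite{LNPSY21}. Grouping vertices by the distance between their neighborhoods also underlies~\cite{JNSY25,BJMY25}. Our versions of these tools differ in two respects. They separate $x$ from a prescribed vertex $r$, whereas LNPSY separate it from a random set of sinks; this lets a pair be tested repeatedly. Also, without random sinks the boundary between the two cases moves from $\Theta(\ell\log n)$ to $\Theta(\ell)$ low vertices, which we use in Theorem~\ref{thm:static}.

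\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have a fixed vertex set $V$. For $A\subseteq V$, let $N[A]$ consist of $A$ and all neighbors of its vertices, and let $N(A)=N[A]\setminus A$. The function $|N(A)|=|N[A]|-|A|$ is a coverage function minus a modular one, so it is submodular. A \emph{cut} is a partition $(L,S,R)$ of $V$ in which $L$ and $R$ are nonempty and no edge joins them. Its \emph{size} is $|S|$. We assume $1\le k\le n-1$, as other thresholds are trivial. Then a graph is $k$-connected if and only if it has no cut of size less than $k$. A pair $(x,r)$ is \emph{separable} if some cut of size less than $k$ has $x\in L$ and $r\in R$.

We use the following known results.

\begin{theorem}[Flows \cite{CKLPPS22,CKLMP24}]\label{thm:flows}
A static call of size $M$ can be answered whp in $M^{1+o(1)}$ time. An incremental call of size $M$ can be answered deterministically in $M^{1+o(1)}$ total time.
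\end{theorem}

The second statement is the case of incremental thresholded minimum-cost flow in which the only nonzero cost is $-1$, on an arc from the sink to the source.

\begin{theorem}[Sparse certificates \cite{NI92}]\label{thm:NI}
Given a graph and an integer $K$, one can compute in linear time a spanning subgraph with at most $nK$ edges that has exactly the same cuts of size less than $K$.
\end{theorem}

\begin{theorem}[Sketches \cite{AMS99,CF14}]\label{thm:sketch}
Given sets $Y_1,\dots,Y_n\subseteq V$ and an integer $s\ge1$, one can build in $\ot(ns+\sum_i|Y_i|)$ time a structure that whp does the following for all $i,j$, where $d=|Y_i\triangle Y_j|$. It returns an estimate in $[d,2d]$ in $\ot(1)$ time. If $d\le s$, it lists $Y_i\setminus Y_j$ in $\ot(s)$ time.
\end{theorem}

This follows by applying the linear sketches for norm estimation and sparse recovery, as stated in~\cite[Theorems~2.1 and~2.2]{LNPSY21}, to indicator vectors. The squared Euclidean distance between two such vectors is $d$.

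\paragraph{Scales.}
The static subroutines work on a graph $H$ with \emph{minimum degree at least $k$ and at most $4nk$ edges}. Neighborhoods and degrees refer to $H$. A \emph{scale} is a power of two $\ell\le n$. An \emph{$\ell$-cut} is a cut with
\[
|S|<k,\qquad \ell\le|L|<2\ell,\qquad |L|\le|R|.
\]
After possibly exchanging its sides, every cut of size less than $k$ is an $\ell$-cut for some scale. At scale $\ell$, a vertex is \emph{low} if its degree is at most $k+2\ell$, and $S_\low$ is the set of low vertices in $S$.

To draw a \emph{random pair}, choose $x$ uniformly from $V$ and then $r$ uniformly from $V\setminus N[x]$. If that set is empty, the draw yields nothing. With sorted adjacency lists a draw takes $O(\log n)$ time.

\begin{prop}\label{prop:basic}
Let $(L,S,R)$ be an $\ell$-cut of $H$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item Every $v\in L$ is low and satisfies $|(L\cup S)\setminus N[v]|<|L|$.
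\item All $u,v\in L$ satisfy $|N[u]\triangle N[v]|<4\ell$.
\item A random pair lies in $L\times R$ with probability at least $\ell/(2n)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in L$ we have $N[v]\subseteq L\cup S$ and $|N[v]|>k>|S|$. This gives (1), and (2) follows from (1). For (3), $x$ lies in $L$ with probability at least $\ell/n$. In that case $V\setminus N[x]$ consists of $R$ and fewer than $|L|\le|R|$ other vertices.
\end{proof}

We work with lists of pairs, in which repeated pairs count as different entries. The \emph{source} of an entry $(x,r)$ is $x$. To \emph{clean} a list at scale $\ell$, delete the entries in which $x$ is not low or $r\in N[x]$. For an $\ell$-cut, cleaning deletes no entry in $L\times R$. In a clean list, every source that lies in $L\cup S$ lies in $L\cup S_\low$.

\paragraph{Windows.}
A \emph{window} for $(x,r)$ is a set $W$ with $x\in W\subseteq V\setminus N[r]$, given together with the sets $D_v=N[v]\setminus N[x]$ for $v\in W$. Its \emph{size} is $\sum_{v\in W}(1+|D_v|)$, and its \emph{value} is
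\[
\val(W)=\min\{|N(A)| : x\in A\subseteq W\}.
\]

\begin{lemma}\label{lem:window}
The value of a window, and a set $A$ attaining it, can be found with one static call whose size is linear in that of the window. Moreover, $(A,N(A),V\setminus N[A])$ is a cut that separates $x$ from $r$.
\end{lemma}

\begin{proof}
Form a bipartite graph with left side $W$, in which $v$ is adjacent to right-hand copies of the elements of $D_v$. Let $\nu$ be its matching number, and write $D(A)=\bigcup_{v\in A}D_v$. If $x\in A$, then $N[A]$ is the disjoint union of $N[x]$ and $D(A)$, so
\[
|N(A)|=|N[x]|-\bigl(|A|-|D(A)|\bigr).
\]
By K\H{o}nig's theorem, the maximum of $|A|-|D(A)|$ over all $A\subseteq W$ is $|W|-\nu$, and a maximizer is obtained from a maximum matching in linear time. Every maximizer contains $x$, because $D_x=\emptyset$. Hence $\val(W)=|N[x]|-|W|+\nu$. Finally, $A\cap N[r]=\emptyset$ means that $r\notin N[A]$.
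\end{proof}

\section{Using Kernels}\label{sec:kernel}

This section finds windows when the separator has many low vertices.

\begin{lemma}\label{lem:kernel}
Let $18\ell<k$, and let $\cP$ be a clean list. There is a procedure $\Kernel(\cP)$ that runs in $\ot(nk+|\cP|k\ell)$ time and returns windows of size $O(k\ell)$ for some of the entries. Whp all of them are valid windows, and the following holds. For every $\ell$-cut $(L,S,R)$ with $|S_\low|\ge18\ell$, every entry in $L\times R$ receives a window of value at most $|S|$.
\end{lemma}

The size bound rests on a double count.

\begin{prop}\label{prop:few}
Let $(L,S,R)$ be an $\ell$-cut with $|S_\low|\ge18\ell$, and let $x\in L$. At most $4k$ vertices $v$ satisfy $|N[v]\triangle N[x]|\le8\ell$.
\end{prop}

\begin{proof}
Let $C$ be the set of these vertices, and let $B=S_\low\cap N[x]$. By Proposition~\ref{prop:basic}(1), $|B|\ge16\ell$. For $v\in C$, the set $N[v]$ misses at most $8\ell\le|B|/2$ elements of $B$. Therefore
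\[
|C|\cdot\frac{|B|}{2}\le\sum_{v\in C}|N[v]\cap B|\le\sum_{b\in B}|N[b]|\le|B|(k+2\ell+1)\le2k|B|,
\]
where the last step uses $18\ell\le|S|<k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Apply Theorem~\ref{thm:sketch} to the sets $N[v]$ with $s=8\ell$. This takes $\ot(nk)$ time. Assume that the structure is correct.

Fix an entry $(x,r)$. Call $v$ \emph{close} if the estimate of $|N[v]\triangle N[x]|$ is at most $8\ell$. For a close vertex the true distance is also at most $8\ell$, so $D_v$ can be listed in $\ot(\ell)$ time. We search as follows. Initially the \emph{candidates} are the vertices of $N[x]$. Test each candidate once. If a candidate $v$ is close, list $D_v$ and make its elements candidates. If more than $4k$ close vertices are found, give up on this entry. Otherwise return
\[
W=\{v : v\text{ is a close candidate and } r\notin D_v\}.
\]

Clearly $x\in W$. Since $r\notin N[x]$, the condition $r\notin D_v$ is equivalent to $v\notin N[r]$. So $W$ is a window, and its size is $O(k\ell)$. As $x$ is low, there are $O(k)$ initial candidates, and $O(k\ell)$ more are added. Thus the search takes $\ot(k\ell)$ time.

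Now let $(x,r)\in L\times R$ for a cut as in the statement. By Proposition~\ref{prop:few}, the search does not give up. By Proposition~\ref{prop:basic}(2), every vertex of $L$ is close. All neighbors of a close candidate $v$ are candidates, because $N[v]\subseteq N[x]\cup D_v$. Hence the component $L'$ of $H[L]$ containing $x$ consists of close candidates. It is disjoint from $N[r]$, so $L'\subseteq W$. Since $N(L')\subseteq S$, we get $\val(W)\le|S|$.
\end{proof}

\section{Using Isolating Cuts}\label{sec:isolating}

The next lemma will handle separators with few low vertices. Its proof is the uncrossing argument for isolating cuts~\cite{LP20,AKT21,LNPSY21}. We include it because each source must also be separated from its own partner $r$.

\begin{lemma}\label{lem:regions}
Let $\cP$ be a clean list. There is a deterministic procedure $\Regions(\cP)$ that makes static calls of total size $O(nk\log n)$, spends $\ot(nk+|\cP|)$ further time, and returns windows of total size $O(nk)$ for some of the entries. Suppose that $(L,S,R)$ is a cut, and that $(x,r)\in L\times R$ is the only entry whose source lies in $L\cup S$. Then this entry receives a window of value at most $|S|$.
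\end{lemma}

\paragraph{The procedure.}
Delete, simultaneously, every entry whose source equals or is adjacent to the source of another entry. The remaining sources form an independent set $I$. Give them distinct labels of $\lceil\log_2n\rceil$ bits. Bit $i$ splits $I$ into two classes. With one static call, compute a smallest set $C_i\subseteq V\setminus I$ that meets every path between the two classes. Such a set exists because $I$ is independent, and it is empty if a class is empty.

For $y\in I$, let $U_y$ be the component of $H-\bigcup_iC_i$ that contains $y$. The entry $(y,r')$ receives the window $U_y\setminus N[r']$.

\begin{proof}[Proof of Lemma~\ref{lem:regions}]
Two sources in $I$ differ in some bit, so the sets $U_y$ are pairwise disjoint. The windows can therefore be written down in $O(nk)$ total time by scanning adjacency lists.

Let $(x,r)$ be as in the statement. Since $N[x]\subseteq L\cup S$, this entry is not deleted. Among the sets $L'$ with $x\in L'\subseteq L$, choose one that minimizes $|N(L')|$, and subject to that is inclusion-minimal. Then $|N(L')|\le|N(L)|\le|S|$. Also $H[L']$ is connected, since passing to the component of $x$ does not enlarge the neighborhood.

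We claim that $L'$ avoids each $C_i$. Let $A$ be the union of the components of $H-C_i$ that meet the class of $x$, so that $N(A)\subseteq C_i$. The set $A\cup L'$ contains the class of $x$. Its closed neighborhood avoids the other class, because $N[A]$ does and $N[L']\cap I=\{x\}$. So $N(A\cup L')$ is disjoint from $I$ and separates the two classes, whence
\[
|N(A\cup L')|\ge|C_i|\ge|N(A)|.
\]
Submodularity now gives $|N(A\cap L')|\le|N(L')|$. By the choice of $L'$ we have $L'\subseteq A$, which proves the claim.

As $H[L']$ is connected, $L'\subseteq U_x$. It is disjoint from $N[r]$, so it lies in the window of $(x,r)$.
\end{proof}

\section{Using a Random Pair as a Witness}\label{sec:online}

Let $G_0\subseteq G_1\subseteq\cdots$ be the graphs produced by the insertions. In this section the sequence is fixed in advance, though unknown to the algorithm. It has length at most $n^2$. We assume that at each time $\tau$ we hold a subgraph $H_\tau$ of $G_\tau$ with the following property.
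\begin{quote}
$(\ast)$\quad $H_\tau$ has at most $4nk$ edges, has the same cuts of size less than $k$ as $G_\tau$, and depends only on the insertion sequence.
\end{quote}
Section~\ref{sec:together} shows how to maintain it. If $G_\tau$ has minimum degree at least $k$, then so does $H_\tau$. Indeed, a vertex of degree less than $k\le n-1$ in $H_\tau$ would be one side of a cut of size less than $k$, and this would also be a cut of $G_\tau$.

\begin{lemma}\label{lem:phase}
There is an algorithm that, started at any fixed time, whp stops exactly at the first time from then on at which the graph is $k$-connected. Suppose that it sees $m'$ insertions. Then it makes static calls of total size $O(nk\log^5n)$ and incremental calls of total size $O(nk\log n+m')$, and it spends $\ot(nk+m')$ further time. If the minimum degree never reaches $k$, it makes no calls and takes $O(n+m')$ time.
\end{lemma}

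\subsection{The Filter}

We first combine the two previous sections.

\begin{lemma}\label{lem:filter}
Let $\ell$ be a scale, let $\cP$ be a list of $O((n/\ell)\log n)$ pairs, and let $b=O(\log n)$ be a positive integer. There is a procedure $\Filter$ that returns a sublist of $\cP$, using static calls of total size $O(nk\log^3n)$ and $\ot(nk)$ further time. It has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Whp, every returned entry is separable in $H$.
\item Fix an $\ell$-cut $(L,S,R)$ and an entry in $L\times R$. Suppose that $|S_\low|\ge18\ell$, or that at most $b$ entries have their source in $L\cup S_\low$. Then the fixed entry is returned whp.
\end{enumerate}
\end{lemma}

\begin{proof}
Clean the list. If $18\ell<k$, run \Kernel{} on it. Then repeat the following $\Theta(\log n)$ times: put each entry independently into one of $2b$ uniformly random groups, and run \Regions{} on each group. Evaluate all the windows by Lemma~\ref{lem:window}. Return the entries that received a window of value less than $k$.

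The windows from \Kernel{} have total size $O(|\cP|k\ell)=O(nk\log n)$, and \Regions{} is run $O(\log^2n)$ times. This gives the cost. Property (1) follows from Lemma~\ref{lem:window}.

For (2), if $|S_\low|\ge18\ell$, then $18\ell<k$ and Lemma~\ref{lem:kernel} applies. Otherwise, at most $b$ entries of the clean list have their source in $L\cup S$. In each repetition, with probability at least $1/2$, the fixed entry is the only one of these in its group. Then Lemma~\ref{lem:regions} applies.
\end{proof}

\subsection{Waiting on One Pair}\label{sec:wait}

Suppose that $(x,r)$ is separable at time $\tau$. We want to detect the first time at which it is not. Build the usual split network of $H_\tau$. It has an arc $v^-v^+$ for each vertex $v$, and arcs $u^+v^-$ and $v^+u^-$ for each edge $uv$, all of capacity one. Start an incremental call with source $x^+$, sink $r^-$ and threshold $k$, and pass each later insertion to it.

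Adding the same edges to $H_\tau$ and $G_\tau$ keeps their cuts of size less than $k$ equal. So, by Menger's theorem, the pair stops being separable exactly when the flow reaches $k$ or the edge $xr$ is inserted.

Whenever a call has received $nk$ insertions, we replace it by a new call for the same pair, built from the current sparse graph. Thus each call has size $O(nk)$. Waiting on $\rho$ pairs in succession, over $m'$ insertions, takes calls of total size $O(\rho nk+m')$.

\subsection{Proof of Lemma~\ref{lem:phase}}

Let $c$ be a large constant. Put $t_\ell=\lceil2c(n/\ell)\ln n\rceil$ and $b=\lceil360c\ln n\rceil$. Let $t=\sum_\ell t_\ell=O(n\log n)$ and $\rho=1+\lceil\log_2(tn^c)\rceil$. The algorithm is as follows.

\begin{enumerate}
\item Wait until the minimum degree is at least $k$. Call this time $\tau_0$.
\item For each scale $\ell$, form a list $\cP_\ell$ by drawing $t_\ell$ independent random pairs in $H_{\tau_0}$.
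\item Repeat the following \emph{round} at most $\rho$ times.
\begin{enumerate}[noitemsep]
\item Replace each $\cP_\ell$ by the output of \Filter{} on the current graph $H_\tau$, using fresh randomness.
\item If all the lists are empty, stop.
\item Choose an entry uniformly from all the entries of all the lists, and wait until it is no longer separable.
\end{enumerate}
\end{enumerate}
If all $\rho$ rounds are completed, the algorithm stops, and we count this as a failure.

Step 1 only maintains the number of vertices of degree less than $k$. There are $O(\log^2n)$ runs of \Filter{}. So the cost bounds follow from Lemma~\ref{lem:filter} and Section~\ref{sec:wait}. Before time $\tau_0$ the graph is not $k$-connected. Two claims handle the remaining times.

\begin{claim}\label{clm:rounds}
Whp, the algorithm does not reach Step 3(c) in round $\rho$.
\end{claim}

\begin{proof}
For an entry $p$, let $\theta(p)$ be the first time at which $p$ is not separable, or $\infty$ if there is none. Insertions create no cuts, so $p$ is not separable at any later time either.

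Let $Z_j$ be the number of entries after Step 3(a) of round $j$. Set $Z_j=0$ if that round does not occur, or if some run of \Filter{} up to then has violated Lemma~\ref{lem:filter}(1). Condition on the history through Step 3(a) of round $j$, and suppose that $Z_j>0$. If $p$ is chosen, the next round takes place at time $\theta(p)$. So $Z_{j+1}$ is at most the number of current entries $p'$ with $\theta(p')>\theta(p)$. At most $Z_j^2/2$ ordered pairs $(p,p')$ satisfy this strict inequality. Hence the conditional expectation of $Z_{j+1}$ is at most $Z_j/2$.

It follows that $\mathbb{E}[Z_\rho]\le t2^{-(\rho-1)}\le n^{-c}$. Markov's inequality and a union bound over the runs of \Filter{} finish the proof.
\end{proof}

\begin{claim}\label{clm:survive}
Whp, the lists are not all empty at any time $\tau\ge\tau_0$ at which $G_\tau$ is not $k$-connected.
\end{claim}

\begin{proof}
Assume that there is such a time, and let $\tau^*$ be the last one. Fix an $\ell$-cut $(L,S,R)$ of $G_{\tau^*}$, for a suitable scale $\ell$. It is an $\ell$-cut of $H_\tau$ for all $\tau\in[\tau_0,\tau^*]$. Let $S_\low^\tau$ be the set of vertices of $S$ that are low in $H_\tau$. By $(\ast)$, none of these objects depends on the random choices of the algorithm.

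By Proposition~\ref{prop:basic}(3), the initial list $\cP_\ell$ misses $L\times R$ with probability at most $(1-\ell/(2n))^{t_\ell}\le n^{-c}$.

Next, fix $\tau\in[\tau_0,\tau^*]$ with $|S_\low^\tau|<18\ell$. Then $|L\cup S_\low^\tau|<20\ell$. The number of draws whose source lies in this set is binomial, with mean at most $20\ell t_\ell/n\le60c\ln n\le b/6$. By a Chernoff bound, it exceeds $b$ with probability at most $2^{-b}\le n^{-c}$. We take a union bound over the at most $n^2$ times $\tau$.

So whp the initial list has an entry $p^*\in L\times R$, and it satisfies the hypothesis of Lemma~\ref{lem:filter}(2) in every $H_\tau$ with $\tau\in[\tau_0,\tau^*]$. That hypothesis passes to sublists. Each run of \Filter{} uses fresh randomness, so, conditioned on the past, each run on $\cP_\ell$ at a time $\tau\le\tau^*$ keeps $p^*$ whp. There are at most $\rho$ such runs.
\end{proof}

By the two claims, whp the algorithm does not stop too early. Once the graph is $k$-connected, no pair is separable. So any wait in progress ends at that very time, and by Lemma~\ref{lem:filter}(1) the next round empties all the lists. This proves Lemma~\ref{lem:phase}. \qed

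\section{Putting Everything Together}\label{sec:together}

\paragraph{Maintaining the sparse graphs.}
For a power of two $K$, keep a subgraph $H^{(K)}$ as follows. Initialize it by Theorem~\ref{thm:NI}, and add every inserted edge to it. Whenever it reaches $2nK$ edges, apply Theorem~\ref{thm:NI} to it again. Both operations keep its cuts of size less than $K$ equal to those of the input graph. At least $nK$ insertions occur between two sparsifications, so the total time is $O(m)$. For the power of two $K\in[k,2k)$, the graph $H^{(K)}$ satisfies $(\ast)$. Keeping these graphs for all $K<2n$ takes $O(m\log n)$ time.

\paragraph{Adaptive adversaries.}
In each of our online algorithms, the intended answer is a function of the current graph alone. Fix the random choices of the adversary, and consider the insertion sequence that it produces when it always receives the intended answers. This is a fixed sequence. Whp the algorithm gives the intended answers on it, and then the actual interaction is exactly this sequence. So it suffices to treat fixed sequences.

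\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Lemma~\ref{lem:phase}. Answer ``no'' until it stops, and ``yes'' from then on. If the minimum degree ever reaches $k$, then $nk\le2m$, which gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Choose thresholds $1=k_1<k_2<\cdots\le n-1$. Run Lemma~\ref{lem:phase} for them in order, starting each run when the previous one stops. Output the largest threshold whose run has stopped, or $0$ if there is none. As long as all runs are correct, their starting times are determined by the insertion sequence, so a union bound applies. Each insertion is seen by at most one run.

For (a), take $k_{i+1}=\lfloor(1+\eps)k_i\rfloor+1$. When the output is $k_i$, the connectivity lies between $k_i$ and $k_{i+1}-1\le(1+\eps)k_i$. The last threshold used is at most $2\kappa+1$, and consecutive thresholds have ratio more than $1+\eps$. So the thresholds used sum to $O((\kappa+1)/\eps)$. The bound follows from Theorem~\ref{thm:flows} and $n\kappa\le2m$.

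For (b), take $k_i=i$. The thresholds used sum to $O((\kappa+1)^2)$. It remains to avoid the incremental calls. During the run for $k$, the graph is $(k-1)$-connected. So whenever we start waiting on a separable pair, its split network has maximum flow exactly $k-1$. Compute such a flow with one static call. The wait ends precisely when $r^-$ becomes reachable from $x^+$ in the residual network. To detect this, resume a graph search whenever an inserted arc leaves the reachable set. This takes total time linear in the size of the network.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Let $k$ be the minimum degree. The cases $k=0$ and $k=n-1$ are trivial. Otherwise a vertex of degree $k$ gives a cut of size $k$, and we look for a smaller one. Apply Theorem~\ref{thm:NI} with $K=k$ to obtain $H$. As before, $H$ has minimum degree at least $k$, and $nk\le2m$.

A \emph{trial} at scale $\ell$ draws $q=\lceil n/(40\ell)\rceil$ random pairs and cleans the list. It runs \Regions{}, and also \Kernel{} if $18\ell<k$, and it evaluates all the windows. Since $q\ell=O(n)$, a trial makes static calls of total size $O(nk\log n)$ and takes $\ot(nk)$ further time. We run $\Theta(\log n)$ trials at each scale and return the smallest cut seen, counting the initial cut of size $k$. The total size of the calls is $O(m\log^3n)$. A cut of $H$ of size less than $k$ is also a cut of the input graph.

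Suppose that $\kappa<k$, and fix a minimum cut, which we may take to be an $\ell$-cut $(L,S,R)$. If $|S_\low|\ge18\ell$, then a trial at scale $\ell$ draws a pair in $L\times R$ with probability at least
\[
1-e^{-q\ell/(2n)}\ge1-e^{-1/80},
\]
and Lemma~\ref{lem:kernel} applies. Otherwise $|L\cup S_\low|<20\ell$. For each $i\le q$, consider the event that draw $i$ lies in $L\times R$ and no other draw has its source in $L\cup S_\low$. These events are disjoint, so one of them occurs with probability at least
\[
q\cdot\frac{\ell}{2n}\cdot\Bigl(1-(q-1)\frac{20\ell}{n}\Bigr)\ge\frac1{160},
\]
and Lemma~\ref{lem:regions} applies. In both cases a trial at scale $\ell$ yields a window of value at most $\kappa$ with constant probability. So whp some trial does.
\end{proof}

\appendix

\section{Directed Graphs}

In a digraph, a cut is a partition $(L,S,R)$ with $L,R\ne\emptyset$ and no arc from $L$ to $R$. Here $N[v]$ denotes the closed \emph{out}-neighborhood, and $N[A]$ and $N(A)$ are defined from it as before. A window for $(x,r)$ is a set $W\ni x$ with $r\notin N[W]$. If the minimum out-degree is at least $k$, then Proposition~\ref{prop:basic} and Lemma~\ref{lem:window} hold with the same proofs. We do not sparsify the graph, and the larger budget permits a simpler filter.

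\begin{lemma}\label{lem:dfilter}
Let a digraph have minimum out-degree at least $k$, and let $\cP$ be a list of $O((n/\ell)\log n)$ pairs. With static calls of total size $O(n^2\log n)$ and $\ot(n^2)$ further time, one can compute a sublist of $\cP$ such that whp the following holds. Every entry of the sublist is separable, and for every $\ell$-cut $(L,S,R)$ the sublist contains all entries in $L\times R$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:sketch} to the sets $N[v]$ with $s=8\ell$, and delete the entries with $r\in N[x]$. For each remaining entry, test all $n$ vertices for closeness to $x$, as defined in Section~\ref{sec:kernel}. Let $W$ be the set of close vertices $v$ with $r\notin D_v$. This is a window of size $O(n\ell)$, built in $\ot(n\ell)$ time. Keep the entry if $\val(W)<k$.

Kept entries are separable by Lemma~\ref{lem:window}. If $(x,r)\in L\times R$, then $L\subseteq W$ by Proposition~\ref{prop:basic}(2), so $\val(W)\le|S|<k$. Summing the costs over the list gives the bounds.
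\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Run the algorithm of Lemma~\ref{lem:phase} with the following changes. In Step 1, wait until all in-degrees and out-degrees are at least $k$; this is necessary for $k$-connectivity. In Step 2, draw one list per scale in the graph and another in its reverse. In Step 3, filter each list in its own graph by Lemma~\ref{lem:dfilter}, and wait on the chosen entry with one incremental call on the split network of that whole graph.

The proof of Claim~\ref{clm:rounds} is unchanged, with $t$ doubled. For Claim~\ref{clm:survive}, note that if $(L,S,R)$ is a cut, then $(R,S,L)$ is a cut of the reverse graph. So at time $\tau^*$ one of the two graphs has an $\ell$-cut for some scale $\ell$. Whp the corresponding list has an entry that this cut separates, and Lemma~\ref{lem:dfilter} keeps that entry in every round up to time $\tau^*$.

There are $O(\log^2n)$ runs of the filter and $O(\log n)$ incremental calls, each of the latter of size $O(n^2)$. By Theorem~\ref{thm:flows}, the total time is $n^{2+o(1)}$.
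\end{proof}

\end{document}
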